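# An Exact Selection Rule for the Higher Bands of the One-Dimensional Hubbard Model

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper concerns the finite-energy spectra of the one-dimensional (1D) Hubbard model, with hopping integral $t$ and on-site repulsion $U$. When $g=t/U$ is small, these spectra split into bands spaced by $U$. The $\gamma$-th band consists of transitions that create $\gamma$ doubly occupied sites (doublons). We determine, for every $\gamma$, the power of $g$ that controls its weight.

### 1.1 Theoretical results

The model was solved by Lieb and Wu [1], and Takahashi [2] classified the complex solutions of their equations. The large-$U$ wave functions were found by Woynarovich [3] and by Ogata and Shiba [4].

Peres [5] represented the complex solutions by $c,\gamma$ heavy pseudoparticles and computed the diagonal matrix elements of the currents at finite energy. He predicted a sequence of optical bands, argued that those with $\gamma>1$ are weak, and presented Monte Carlo evidence for the second one. Their weights involve off-diagonal matrix elements and were left open.

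The decomposition of operators into bands is due to Harris and Lange [6], and Eskes *et al.* [7] computed the weights of the lowest bands. The first optical band was studied in detail in [8,9]. The closest earlier work is that of Carmelo and Penc [10]. They obtained exact selection rules for unitarily rotated electrons, and a weight of order $g^4$ for the second upper band of the physical electron.

For general $\gamma$ we know of no earlier result beyond counting hops, which gives a power linear in $\gamma$ (Sec. 2.2). Numerical work suggests that spectra of integrable chains decay faster than exponentially in frequency [11].

### 1.2 New results

**(i)** Let $O$ be any operator on $r$ consecutive sites, and let $O^{(k)}$ be its component of frequency near $kU/2$. For $k\ge r$,

$$O^{(k)}=\mathcal O\big(g^{\lfloor (k-r+1)^2/4\rfloor}\big). \tag{1}$$

This is an operator statement, independent of the state. For $r=1$ the exponent is attained for every $k$.

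**(ii)** Let $W_\gamma$ be the weight of the $\gamma$-th optical band, and $Z_\gamma$ that of the $\gamma$-th upper band for electron addition. For $g\le1$ and rings of $N_a\ge C_\gamma$ sites,

$$W_\gamma\le C_\gamma\,U g^{2\gamma^2},\qquad Z_\gamma\le C_\gamma\, g^{2\gamma(\gamma-1)}. \tag{2}$$

The constant $C_\gamma$ is independent of length, filling, magnetic field and temperature.

**(iii)** Both exponents are exact. In the ground state with $N\equiv2\pmod 4$ electrons, $N\le N_a$, the limits

$$w_\gamma=\lim_{g\to0}\frac{W_\gamma}{Ug^{2\gamma^2}},\qquad z_\gamma=\lim_{g\to0}\frac{Z_\gamma}{g^{2\gamma(\gamma-1)}} \tag{3}$$

exist. They stay bounded away from zero as $N_a\to\infty$ at any density $0<n\le1$.

**(iv)** In the half-filled ground state, the second optical band has weight

$$W_2\simeq64\pi\,\langle P_{12}P_{34}+P_{14}P_{23}\rangle\,\frac{t^8}{U^7}. \tag{4}$$

Here $P_{ij}=\frac14-\vec S_i\cdot\vec S_j$, and the mean value refers to the Heisenberg ground state.

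Section 2 defines the band components and recalls the Bethe wave functions. Section 3 proves (1). Section 4 proves its sharpness and (ii)–(iv). Neither the string hypothesis nor completeness of the Bethe ansatz is assumed.

## 2 The Hubbard Model

### 2.1 Hamiltonian and conserved densities

We write $H=U(H_0+gK)$, with $K=\sum_xK_x$ and

$$H_0=\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\qquad K_x=-\sum_\sigma(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.}).$$

Up to a constant, $H_0=D-N/2=-N_s/2$, where $D$ counts doublons and $N_s$ counts singly occupied sites. We put $\mathcal L_0=[H_0,\cdot\,]$, $\mathcal L_1=[K,\cdot\,]$ and $\mathcal L=\mathcal L_0+g\mathcal L_1$.

Let $O_x$ be the density $n_x$ or the $\eta$-spin generator $\eta_x^+=(-1)^xc^\dagger_{x\downarrow}c^\dagger_{x\uparrow}$. Then $O_x$ commutes with $H_0$, and $O_x+O_{x+1}$ commutes with $K_x$. Hence

$$\mathcal LO_x=g(j_x-j_{x-1}),\qquad j_x=[K_x,O_x]. \tag{5}$$

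For $O_x=n_x$, the charge current is $J=it\sum_xj_x$.

### 2.2 Band components of a local operator

By linearity we may assume that $O$ changes $N$ by a definite amount. Its band components are the formal series

$$O^{(k)}=\sum_{\nu\ge0}g^\nu\mathop{\rm Res}_{z=k/2}\ (z-\mathcal L_0)^{-1}\big[\mathcal L_1(z-\mathcal L_0)^{-1}\big]^\nu O, \tag{6}$$

where $k$ has the parity of the change in $N$. Every coefficient is a local operator. Equation (1) means that all coefficients below the stated order vanish. In the language of [5], $O^{(k)}$ removes $k$ of the $c,0$ pseudoparticles.

No convergence of (6) is needed. Fix an integer $M$. Below order $g^M$, the resolvent in (6) has finitely many poles $k'/2$, each of order at most $M$. Put $q(z)=\prod_{k'}(z-k'/2)^M$, including $k'=k$.

Let $\chi_k$ be the indicator function of $|z-k/2|<1/2$. Let $p$ be the polynomial of degree less than $\deg q$ that agrees with $\chi_k$ to order $M$ at every root of $q$. Cauchy's formula gives

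$$q(\mathcal L)O=\mathcal O(g^M),\qquad p(\mathcal L)O=O^{(k)}+\mathcal O(g^M). \tag{7}$$

The left sides are polynomials in $g$ with local coefficients. Also $|\chi_k-p|\le{\rm const}\,|q|$ on the real line.

In the same way, $(\mathcal L-k/2)^MO^{(k)}=\mathcal O(g^M)$. The first nonzero coefficient of $O^{(k)}$ therefore lowers $N_s$ by exactly $k$.

Locality alone gives a weak selection rule. The hops in (6) must form a connected cluster attached to $O$. Let $O$ be an on-site operator that is even in the fermions, and let $k=2\gamma$. At least $2\gamma$ sites change the parity of their occupation. The stretches between these sites are crossed alternately an odd and an even number of times. At least $3\gamma-2$ hops are thus required, with equality only if the cluster consists of $2\gamma$ consecutive sites. Equation (1) replaces $3\gamma-2$ by $\gamma^2$.

### 2.3 The Bethe-ansatz wave functions

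On the infinite chain, for $x_1\le\dots\le x_N$, put

$$\Psi(x)=\sum_\pi{\rm sgn}(\pi)\,\Gamma_\pi\prod_iy_{\pi(i)}^{x_i}. \tag{8}$$

The spin vector $\Gamma_{\rm id}\in(\mathbb C^2)^{\otimes N}$ is arbitrary. Exchanging the entries in places $i$ and $i+1$ of $\pi$ multiplies $\Gamma_\pi$ by $R_i(u_{\pi(i)}-u_{\pi(i+1)})$, where

$$R_i(u)=\frac{1-u\,\mathcal P_{i,i+1}}{1-u},\qquad u_j=g(y_j-y_j^{-1}), \tag{9}$$

and $\mathcal P$ exchanges two spins. For generic complex $y_j$, the function (8) solves $(H_0+gK)\Psi=E\Psi$ with $E=-N/2-g\sum_j(y_j+y_j^{-1})$ [1,12]. We write $\Psi(c)$ for its component on a configuration $c$.

Three properties follow from (9).

(a) The only denominators are $1-u_i+u_j$ with $i<j$. This is seen by reaching $\pi$ with the least number of exchanges.

(b) $\Psi$ vanishes when $y_i=y_j$. Since $R(0)=1$, interchanging $i$ and $j$ leaves $\Gamma_\pi$ unchanged when they are adjacent. The recursion extends this to every $\pi$, so the terms cancel in pairs.

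(c) Suppose $c$ consists of $c_1$ followed, strictly to the right, by $c_2$. Then $\Psi(c)$ is a linear combination of products $\Psi_1(c_1)\Psi_2(c_2)$ of Bethe functions for complementary subsets of the $y_j$. Up to signs, the coefficients are entries of the $\Gamma_\pi$.

Doublons are described by bound pairs, the simplest $k$–$\Lambda$ strings. We leave the first $\ell$ variables free and group the others into consecutive pairs $(y_+,y_-)$ with $u_\pm=\Lambda\mp\frac12$:

$$y_+=\frac{\Lambda-\frac12}{g}+\mathcal O(g),\qquad y_-=-\frac{g}{\Lambda+\frac12}+\mathcal O(g^3). \tag{10}$$

Each pair has its own indeterminate $\Lambda$. We take $\Gamma_{\rm id}$ to be an arbitrary vector $\phi$ for the free electrons, times a singlet for each pair.

The matrix $R(-1)$ annihilates the singlet. Any $\pi$ that reverses a pair can be reached by making that exchange first. Hence $y_-$ stands to the right of its partner in every nonzero term of (8).

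It follows that $\Psi(c)$ has a limit $\Psi^0(c)$ at $g=0$. Since $E=-\ell/2+\mathcal O(g)$, this limit is supported on $N_s=\ell$. Appendix B proves a fourth property.

(d) For the configurations with given $N$ and $N_s=\ell$, the $\Psi^0(c)$ are linearly independent functions of $(y,\Lambda,\phi)$.

## 3 The Selection Rule

We first bound matrix elements between Bethe functions, and then pass to operators. Two familiar ideas guide the argument. Form factors of integrable models have only two-particle poles [13]. Vandermonde factors produce quadratic orders, as in the expansion of the Ising susceptibility [14].

### 3.1 Form factors

Let $O$ act on $I=[0,r-1]$. Let $\Psi$ and $\Phi$ be Bethe functions with independent variables $y$, $y'$ and energies $E$, $E'$. For small $\epsilon$ define

$$F_\epsilon(O)=\sum_c\epsilon^{|c|}\,\Phi(c)\,(O\Psi)(c),\qquad |c|=\sum_x|x|\,n_x .$$

Fix the two permutations, the configurations on $I$, and the sequences of occupied-site states to the left and right of $I$. What remains is a geometric sum over each gap between occupied sites, starting from the ends of $I$. Thus $F_\epsilon$ is rational in $\epsilon$.

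Its value $F(O)$ at $\epsilon=1$ is a finite sum of terms

$${\rm const}\times(\text{entry of }\Gamma_\pi)(\text{entry of }\Gamma'_{\pi'})\prod_{b}\xi_b\prod_{\rm gaps}\frac{\xi}{1-\xi}. \tag{11}$$

Here $b$ runs over the $r-1$ bonds of $I$, and $\xi_b$ is the product of all $y$ and $y'$ carried to the right of $b$. For a gap to the right of $I$, $\xi$ is the product carried beyond the gap. For a gap to the left, it is the inverse of the product carried beyond the gap.

Moving $H$ onto $\Phi$ in $F_\epsilon(HO)$ leaves the commutator of $K$ with $\epsilon^{|c|}$. This gives sums of the same type multiplied by $\epsilon^{\pm1}-1$, which vanish at $\epsilon=1$. Therefore

$$F(\mathcal LO)=(E'-E)F(O). \tag{12}$$

The individual terms (11) have many-particle poles. Appendix A shows that these cancel:

$$F(O)\prod_{j,i}(1-y_jy'_i)\in\mathcal R. \tag{13}$$

Here $\mathcal R$ is the ring of Laurent polynomials in $g,y,y'$, with the denominators of property (a) inverted.

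### 3.2 Order of the form factors

Now insert the pairs (10), leaving $\ell+k$ free variables in $\Psi$ and $\ell$ in $\Phi$. We regard $F(O)$ as a rational function of the free $y_j$ of $\Psi$. Its coefficients are Laurent series in $g$ over the rational functions of the other parameters.

For $\theta$ in the cube $[-1,1]^{\ell+k}$, define

$$v_\theta\Big(\sum_\mu a_\mu y^\mu\Big)=\min_\mu\,({\rm ord}_g\,a_\mu+\theta\cdot\mu).$$

This is the order in $g$ when $y_j$ is counted as $g^{\theta_j}$. It is additive on products, so it extends to quotients. For a Laurent polynomial it is concave in $\theta$.

We first estimate (11) term by term.

- On the cube, $v_\theta(u_j)\ge0$ and $v_\theta(1-u_i+u_j)=0$ for $i<j$. The amplitudes thus have $v_\theta\ge0$.
- Each $\xi$ contains a free $y_j$, or else its leading coefficient depends on some $\Lambda$. Hence $v_\theta(1-\xi)=\min(0,v_\theta(\xi))$, and $v_\theta(\xi/(1-\xi))\ge0$.
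- A pair contributes $1$, $y_-$ or $y_+y_-$ to $\xi_b$, but never $y_+$ alone.

Together these give

$$v_\theta(F(O))\ge-(r-1)\sum_j\max(0,-\theta_j). \tag{14}$$

In particular $v_0(F(X))\ge0$ for every local $X$, since a translation multiplies $F$ by a factor of order zero.

Next we use the global structure. Assume $F(O)\ne0$. By (13) and property (b),

$$F(O)=\frac{\prod_{i<j}(y_i-y_j)}{\prod_{j,i}(1-y_jy_i')}\ \frac{Q(y)}{T(y)}, \tag{15}$$

where the products run over free variables only and $Q$ is a Laurent polynomial.

The factors of $T$ that depend on the free $y_j$ are $1-u_i+u_j$, $1-y_jy'_-$ and $1-y_jy'_+$. On the cube their orders are $0$, $0$ and $\theta_j-1$. So $v_\theta(T)$ is affine, and

$$\varphi(\theta)=v_\theta(Q/T)=v_\theta(F(O))-\sum_{i<j}\min(\theta_i,\theta_j)+\ell\sum_j\min(0,\theta_j)$$

is concave.

Choose $\theta$ with $a$ entries $+1$, $a$ entries $-1$, and the rest zero. Then

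$$\sum_{i<j}|\theta_i-\theta_j|-\ell\sum_j|\theta_j|=2a(\ell+k-a)-2a\ell=2a(k-a).$$

The number $\ell$ of spectator electrons has dropped out. Concavity and (14) give

$$v_0(F(O))=\varphi(0)\ge\tfrac12[\varphi(\theta)+\varphi(-\theta)]\ge a(k-a)-a(r-1).$$

With $a=\lfloor(k-r+1)/2\rfloor$ we obtain

$$v_0(F(O))\ge\lfloor(k-r+1)^2/4\rfloor. \tag{16}$$

### 3.3 From form factors to operators

Let $g^\nu A$ be the first nonzero term of $O^{(k)}$, and take $M>\nu$ in (7). Since $E'-E=k/2+\mathcal O(g)$, we have $p(E'-E)=1+\mathcal O(g)$. Equations (7) and (12) then give

$$F(O)=g^\nu\,[F(A)+\mathcal O(g)]. \tag{17}$$

Let $N$ be the least electron number on which $A$ does not vanish. In that sector, a matrix element with an electron outside the support of $A$ reduces to one with fewer electrons, so it is zero. Hence $F(A)$ is a finite sum.

Choose $\ell$ so that the block of $A$ from $N_s=\ell+k$ to $N_s=\ell$ is nonzero in this sector. At $g=0$,

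$$F(A)=\sum_{c,c'}\Phi^0(c')\,\langle c'|A|c\rangle\,\Psi^0(c).$$

By property (d), this is nonzero for suitable spin vectors. Thus $\nu=v_0(F(O))$, and (16) proves (1).

We also need the equality case for $r=1$ and $k=2\gamma$. Let $A$ now denote the coefficient of $g^{\gamma^2}$. Take $\ell=0$ and $N=2\gamma$, so that $F(A)$ is again a finite sum.

Since $v_\theta(T)$ is affine, the lowest coefficient of $T$ in $g$ is a monomial in $y$. Every monomial $y^\mu$ of $F(A)|_{g=0}$ therefore satisfies

$$0\le v_\theta(F(O))\le\gamma^2+\theta\cdot\mu$$

on the whole cube. Take $\theta_j=-{\rm sgn}\,\mu_j$. Using (B.1) and property (d), for $2\gamma$ electrons at distinct sites $x_i$ we find

$$A\,|x_1\sigma_1,\dots,x_{2\gamma}\sigma_{2\gamma}\rangle=0\quad\text{unless}\quad\sum_i|x_i|\le\gamma^2. \tag{18}$$

The sites must then be consecutive, and $O$ must act on one of the two central ones.

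### Appendix A: Poles of the form factors

Take Bethe functions built from $s$ of the $y$ and $s$ of the $y'$. Let $G_a$ be the sum of $\Phi(c)\Psi(c)$ over configurations in $[a,\infty)$. It converges when all $|y_jy'_i|<1$.

Let $Y$ be the product of these $2s$ variables, and let $\Delta=\prod(1-y_jy_i')$ over them. We prove $\Delta G_a\in\mathcal R$ by induction on $s$. The case $s=0$ is trivial.

Translation gives $G_{a+1}=YG_a$. So $(1-Y)G_a$ is the sum over configurations with site $a$ occupied. By property (c), it is an $\mathcal R$-linear combination of sums $G_{a+1}$ with fewer electrons.

The two eigenvalue equations express $(E'-E)G_a$ through hops across the bond $(a-1,a)$, since all other terms cancel. These terms also leave fewer than $s$ electrons in $[a+1,\infty)$. By induction,

$$(1-Y)\Delta G_a\in\mathcal R,\qquad(E'-E)\Delta G_a\in\mathcal R.$$

The element $1-Y$ is prime in $\mathcal R$. For $s\ge2$ it does not divide $E'-E$, because $E$ varies when $y_1$ changes at fixed $y_1y_2$. Hence $\Delta G_a\in\mathcal R$. For $s=1$ we have $\Delta=1-Y$, and the translation identity suffices.

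The same proof applies to the left half-line. By property (c), $F(O)$ is an $\mathcal R$-linear combination of products of a left sum and a right sum with disjoint sets of variables. This proves (13).

### Appendix B: Strong-coupling limit of the wave functions

We rederive the limiting form found in [3]. At $g=0$, only terms with both members of each pair on the same site survive. The exchange factors are as follows.

- For two free electrons, $R=1$.
- Let a variable $u$ be moved to the right through a pair, and put $e=u-\Lambda+\frac12$. If $\mathsf s$ is the singlet and $\chi$ is any spinor, (9) gives
$$R_2(e-1)R_1(e)\,\chi\otimes\mathsf s=\frac{e}{e-1}\,\mathsf s\otimes\chi .$$
For a free electron at $g=0$, this factor is $\zeta=(\Lambda-\frac12)/(\Lambda+\frac12)$.
- Applying this identity twice, the exchange of two pairs gives $(d+1)/(d-1)$, where $d$ is the difference of their $\Lambda$'s.

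Also $y_+y_-\to-\zeta$. Let $x_i$ and $\sigma_i$ be the positions and spins of the singly occupied sites. Let $X_i$ be the position of the $i$-th doublon plus the number of singly occupied sites to its right. Then

$$\Psi^0(c)=\pm\,\phi(\sigma)\,\det(y_j^{x_i})\sum_\tau S_\tau\prod_i\zeta_{\tau(i)}^{X_i}, \tag{B.1}$$

where $\tau$ permutes the pairs and $S_\tau$ is the product of their exchange factors.

The $X_i$ are strictly increasing, and $(\sigma,x,X)$ determines $c$. As all $\zeta\to0$, every $d\to0$ and $S_\tau\to{\rm sgn}\,\tau$. The part of lowest degree in the last sum is thus $\det(\zeta_j^{X_i})$. Determinants with different increasing exponents are linearly independent, which proves property (d).

## 4 Finite-Energy Transport

### 4.1 Two exact matrix elements

Take $O=c^\dagger_{0\downarrow}$ with $m=\gamma-1$, or $O=\eta_0^+$ with $m=\gamma$. The initial configuration has up spins on $1-\gamma,\dots,0$ and down spins on $1,\dots,m$. The final one is empty on $1-\gamma,\dots,-1$ and has doublons on $0,\dots,m$. Outside this window the two configurations agree and are arbitrary.

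Here $k=\gamma+m$, and the up electrons must move a total distance $\gamma m=\lfloor k^2/4\rfloor$. At that order every hop takes an up electron to the right inside the window. We may therefore delete all other hopping terms.

The up electrons are then free. Their one-particle Hamiltonians before and after the action of $O$ are

$$h=1_{x\ge1}-gS,\qquad h'=1_{x\ge0}-gS,$$

where $S$ is the right shift. Let $\Pi$ be the spectral projector of $h$ at $0$, and $\Pi'$ that of $h'$ at $1$.

The only transition with the required frequency goes from the lowest many-body band to the highest. The matrix element of $O^{(k)}$ is thus, up to a sign, a determinant with rows $i=0,\dots,m$. Its columns are $\Pi'\Pi|{-l}\rangle$ for $l=0,\dots,\gamma-1$. For $\eta_0^+$ there is an extra column, $\langle i|\Pi'|0\rangle=\delta_{i0}$.

Since $h'-h=|0\rangle\langle0|$, the resolvent identity gives

$$\langle i|\Pi'\Pi|{-l}\rangle=\mathop{\rm Res}_{z=1}\mathop{\rm Res}_{w=0}\frac{(-g)^{i+l}}{(z-1)^{i+1}w^{l+1}(z-w)}=(-1)^lg^{i+l}\binom{i+l}{l}.$$

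The binomial is a polynomial in $i$ with leading term $i^l/l!$. Its determinant over any $\gamma$ consecutive values of $i$ is $1$, by Vandermonde's formula. Hence, to leading order,

$$\langle{\rm f}|(c^\dagger_{0\downarrow})^{(2\gamma-1)}|{\rm i}\rangle=\pm g^{\gamma(\gamma-1)},\qquad\langle{\rm f}|(\eta^+_0)^{(2\gamma)}|{\rm i}\rangle=\pm g^{\gamma^2}. \tag{19}$$

This completes the proof of (i).

### 4.2 The charge current

Apply (1) to the continuity equation (5). Every coefficient of $j_x^{(2\gamma)}$ of order below $\gamma^2-1$ is independent of $x$. Since it is supported near $x$, it is a multiple of the identity. But the first nonzero coefficient must lower $N_s$, so all these coefficients vanish. Thus

$$O_x^{(2\gamma)}=g^{\gamma^2}A_x+\dots,\qquad j_x^{(2\gamma)}=\gamma g^{\gamma^2-1}b_x+\dots,\qquad A_x=b_x-b_{x-1}. \tag{20}$$

We denote $\sum_xb_x$ by $B$ for $O_x=n_x$, and by $B^+$ for $O_x=\eta_x^+$. We must check that the sum over $x$ does not cancel.

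Take $2\gamma$ electrons on the distinct sites $1-\gamma,\dots,\gamma$ of an otherwise empty chain. By (18), only $A_0$ and $A_1$ can act on this state. A given matrix element of $b_x$ vanishes for large $|x|$, so by (20) it vanishes for every $x\ne0$. For any final configuration,

$$\langle{\rm f}|B^+|{\rm i}\rangle=\langle{\rm f}|A_0|{\rm i}\rangle. \tag{21}$$

For the configurations of (19), this equals $\pm1$.

That value does not depend on the sites outside the window. With the pair inserted at $x$, the up and down electrons have total displacements $\gamma^2-x$ and $-x$. A term with $\gamma^2$ hops must therefore move up electrons only to the right and down electrons only to the left. The net flow across each bond then forces $0\le x\le\gamma$ and excludes hops outside the window.

Finally, $[\sum_x\eta_x^+,B]=-2B^+$. A state $\psi$ with all sites singly occupied is an $\eta$-spin singlet, so $B\psi$ is the central member of a triplet. Hence

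$$\|B\psi\|^2=2\|B^+\psi\|^2. \tag{22}$$

In particular, $B$ does not vanish on the singly occupied states.

### 4.3 Spectral weights

Consider a mixture of eigenstates whose probabilities $\rho_n$ do not increase with energy at fixed $N_\uparrow,N_\downarrow$. This includes ground states and Gibbs states. With $z_{mn}=(E_m-E_n)/U$, the weights are

$$Z_\gamma=\sum_{m,n}\rho_n\,|\langle m|c^\dagger_{0\downarrow}|n\rangle|^2\,\chi_{2\gamma-1}(z_{mn}),$$

$$W_\gamma=\int_{|\omega-\gamma U|<U/2}{\rm Re}\,\sigma(\omega)\,d\omega=\frac{\pi}{N_a}\sum_{m,n}\frac{\rho_n-\rho_m}{E_m-E_n}\,|\langle m|J|n\rangle|^2\,\chi_{2\gamma}(z_{mn}).$$

Take $M=\gamma^2+1$ in (7), and a ring longer than the supports of the operators that occur. Since $|\chi_k-p|\le{\rm const}\,|q|$, replacing $\chi_k$ by $p$ changes $Z_\gamma^{1/2}$ by $\mathcal O(g^M)$. If $A$ is the leading coefficient of $(c^\dagger_{0\downarrow})^{(2\gamma-1)}$, this gives

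$$Z_\gamma=g^{2\gamma(\gamma-1)}\,[\langle A^\dagger A\rangle+\mathcal O(g)]. \tag{23}$$

For the current, let $\mu$ be the positive measure with mass $(\rho_n-\rho_m)z_{mn}|J_{mn}|^2/(t^2N_a)$ at $z_{mn}$. Then $W_\gamma=\pi Ug^2\int(\chi_{2\gamma}/z)^2d\mu$. For a polynomial $f$,

$$\int|f|^2d\mu=\frac1{N_a}\langle[X^\dagger,\mathcal LX]\rangle,\qquad X=\sum_xf(\mathcal L)j_x .$$

The commutator is a sum of $N_a$ local terms, so no decay of correlations is needed to bound it.

For $f=q$, the integral is $\mathcal O(g^{2M})$. Now let $f$ interpolate $\chi_{2\gamma}(z)/z$ in the way that $p$ interpolates $\chi_k$. Then $|\chi_{2\gamma}/z-f|\le{\rm const}\,|q|$, and (20) gives $f(\mathcal L)j_x=g^{\gamma^2-1}[b_x+\mathcal O(g)]$. The triangle inequality in $L^2(\mu)$ yields

$$W_\gamma=\pi\gamma\,Ug^{2\gamma^2}\Big[\frac{\langle[B^\dagger,B]\rangle}{N_a}+\mathcal O(g)\Big]. \tag{24}$$

The remainders in (23) and (24) depend only on $\gamma$. This proves (ii).

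For (iii) we use the Ogata–Shiba form [4]. For $N\equiv2\pmod4$, the ground state tends as $g\to0$ to a Fermi sea of $N$ spinless fermions. Their spins are in the ground state of the $N$-site Heisenberg ring. This state has no doublons, so $B^\dagger$ annihilates it. Therefore

$$z_\gamma=\langle A^\dagger A\rangle,\qquad w_\gamma=\pi\gamma\,\langle B^\dagger B\rangle/N_a. \tag{25}$$

On states without doublons, split $B=\sum_VB_V$ according to the set $V$ of doublons created. Each $B_V$ acts as a local operator, and different sets $V$ give orthogonal states. By translation invariance, $\langle B^\dagger B\rangle/N_a\ge\langle B_V^\dagger B_V\rangle$.

By Secs. 4.1 and 4.2, $A$ and some $B_V$ are nonzero on the singly occupied configurations of a fixed interval containing their supports. The probability that this interval is filled tends to

$$\det\Big[\frac{\sin\pi n(i-j)}{\pi(i-j)}\Big]>0.$$

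The density matrix of the interval is block diagonal in its electron number. Its filled block is this probability times a Heisenberg reduced density matrix. Appendix C shows that the smallest eigenvalue of the latter stays away from zero as $N\to\infty$. This proves (iii).

### 4.4 The second optical band at half filling

For $\gamma=2$, the count in Sec. 2.2 shows that each term of $A_x$ acts on four consecutive sites, which we label $1,\dots,4$. By (21), the corresponding term of $B^+$ is obtained by placing $\eta^+$ on site 2.

Write $0$ for an empty site and $2$ for a doublon. For the four matrix elements of Table 1, the spin and direction of every hop are forced. Order all up-spin operators before the down-spin ones. Up to a common sign, each element is

$$\sum_c(-1)^{n_1(c)}\alpha(c)\beta(c),$$

where $c$ is the configuration on which $\eta_2^+$ acts.

The number $\alpha(c)$ is the residue at $w=0$ of $\sum\prod(w-D)^{-1}$. The sum runs over sequences of forced hops from the initial configuration to $c$, and the product over the configurations visited, endpoints included. The number $\beta(c)$ is the analogous residue at $w=3$, for sequences from $\eta_2^+c$ to the final configuration.

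| Initial | Final | $c$ and $(\alpha,\beta)$ | Element |
|---|---|---|---|
| ↑↑↓↓ | 0222 | ↑02↓ (−1, 1); ↑0↓2 (1, 1); 0022 (1, 1) | $1-1+1=1$ |
| ↑↑↓↓ | 2022 | ↑02↓ (−1, 3); ↑0↓2 (1, 2) | $3-2=1$ |
| ↓↑↑↓ | 0222 | ↓0↑2 (1, 1); 0022 (2, 1) | $-1+2=1$ |
| ↓↑↑↓ | 2022 | 20↑↓ (−1, −3); 2002 (1, −2); ↓0↑2 (1, 2) | $3-2-2=-1$ |

*Table 1: Matrix elements of $B^+$ for $\gamma=2$.*

By spin symmetry, each final configuration couples to a singlet $a_1e_1+a_2e_2$ of the four spins. Here $e_1=(12)(34)$, $e_2=(14)(23)$ and $(ij)={\uparrow_i\downarrow_j}-{\downarrow_i\uparrow_j}$. This singlet has component $a_2$ on ↑↑↓↓ and $-a_1$ on ↓↑↑↓.

Table 1 shows that $0222$ and $2022$ couple to $\pm(e_1+e_2)$ and $\pm(e_1-e_2)$, in some order. By reflection, the same holds for $2220$ and $2202$. Each window thus contributes

$$4\big(|e_1\rangle\langle e_1|+|e_2\rangle\langle e_2|\big)=16\,(P_{12}P_{34}+P_{14}P_{23})$$

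to $(B^+)^\dagger B^+$. At half filling, different windows give orthogonal final states. Equations (22) and (25) now give (4).

For $\gamma=1$ the same steps give $w_1=4\pi\langle P_{12}\rangle\to4\pi\ln2$. This agrees with the optical sum rule and checks the normalization.

### Appendix C: Local density matrices of the Heisenberg chain

We adapt Lieb's kernel argument [15] to the infinite chain. Let $\omega$ be any limit of ground states of even Heisenberg rings. By compactness, it suffices to show that $\omega(X^\dagger X)>0$ for every local $X\neq0$.

Let $\Theta$ be the antilinear automorphism $\vec S_x\mapsto-\vec S_{1-x}$. The state $\omega$ is stationary, translation invariant and $\Theta$-invariant. It is also reflection positive [16]: $\omega(\Theta(X)X)\ge0$ for $X$ supported on $x\ge1$.

Write the Heisenberg Hamiltonian as $H_L+\vec S_0\cdot\vec S_1+H_R$. Let $\mathcal I$ be the left ideal of local $X$ on $x\ge1$ with $\omega(X^\dagger X)=0$.

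Take $X\in\mathcal I$. In the stationarity condition for $\Theta(X)X$, every term that can be written with $X$ or $\Theta(X)$ on the right vanishes. What remains is

$$\sum_a\omega\big(\Theta(XS_1^a)\,XS_1^a\big)=0.$$

Each term is zero. The Schwarz inequality for the reflection form then gives $\omega(XS_1^a)=0$. Applying this to $(XS_1^a)^\dagger X\in\mathcal I$ shows that $XS_1^a\in\mathcal I$.

Stationarity also shows that the commutator of $X$ with the full Hamiltonian has zero norm in $\omega$. The same holds for $[\vec S_0\cdot\vec S_1,X]$, by the previous step. Hence $[H_R,X]\in\mathcal I$.

The operators $Y$ with $\mathcal IY\subset\mathcal I$ therefore form an algebra that contains $\vec S_1$ and is stable under $[H_R,\cdot\,]$. If it contains the spins up to site $x$, it contains $\vec S_x\times\vec S_{x+1}$ and hence $\vec S_{x+1}$. So $\mathcal I$ is a two-sided ideal. Full matrix algebras are simple and $1\notin\mathcal I$, so $\mathcal I=0$.

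## 5 Conclusions

The weakness of the higher heavy-pseudoparticle bands, anticipated in [5], follows an exact law. The $\gamma$-th optical band has weight of order $U(t/U)^{2\gamma^2}$, and the $\gamma$-th upper one-electron band has weight of order $(t/U)^{2\gamma(\gamma-1)}$. The third optical band, for example, is of order $U(t/U)^{18}$, whereas counting hops allows $U(t/U)^{14}$. Integrability produces the extra suppression through the cancellation of the many-particle poles.

The upper bounds hold uniformly in the length of the ring. The positivity of the coefficients has been proved with $t/U\to0$ taken before $N_a\to\infty$. We have not determined the growth of $C_\gamma$, closed forms for $w_\gamma$ with $\gamma\ge3$, or whether (1) is sharp for $r>1$.
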